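# Rigidity of d-critical loci, and families of cycles on Calabi–Yau 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the obstruction to local triviality of a deformation of a d-critical locus $(M,s)$ is a multivalued holomorphic function on $M$. Thus a d-critical locus with few functions has rigid singularities.

We apply this to a moduli space $M$ of stable sheaves on a Calabi–Yau 3-fold $X$, assumed connected and complete in codimension one, whose Abel–Jacobi image generates an abelian variety of dimension $g$. Then $M$ deforms locally trivially over a subspace of the Kuranishi space of $X$ of codimension at most $g+h^0(\mathcal O_M)-1$.

If $M$ is reduced, with otherwise arbitrary singularities, this subspace is the whole Hodge locus of the abelian variety. It is smooth of codimension $g$, and is cut out by periods of the holomorphic 3-form. This proves the variational form of the generalized Hodge conjecture for the classes carried by such $M$. Conversely, the Yukawa coupling of $X$ gives a lower bound for the nilpotent functions on a projective $M$.

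**Contents**

1. Introduction
2. The main results
3. Deformations of d-critical loci
4. Moduli spaces of sheaves
5. Proofs of the deformation theorems

## 1 Introduction

Joyce [Jo] introduced *d-critical loci*. These are spaces $M$ with a section $s$ of a sheaf $\mathcal S^0_M$, which records how $M$ is written locally as $\operatorname{Crit}(f)$. Moduli spaces of stable sheaves on a Calabi–Yau 3-fold $X$ are the main examples [BBJ, PTVV]. Their Donaldson–Thomas invariants do not change when $X$ is deformed, but the spaces themselves can change drastically. For instance, a curve of sheaves may break up into finitely many points.

This phenomenon is an obstacle in the theory of algebraic cycles. Write $N^1H^3(X)\subseteq H^3(X,\mathbb Q)$ for the span of the images of $H_1(C,\mathbb Q)$ under algebraic correspondences from smooth projective curves $C$. Grothendieck's generalized Hodge conjecture predicts that $N^1H^3(X)$ contains every sub-Hodge structure $H$ of type $(2,1)+(1,2)$. Its *variational form* says that if $H\subseteq N^1H^3(X)$, then the same holds on every deformation of $X$ on which $H$ keeps this type. To prove it one has to deform positive-dimensional families of cycles, although the moduli problem has virtual dimension zero.

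We show that the d-critical structure controls whether this can be done. Call a quasi-projective scheme *complete in codimension one* if each of its irreducible components has a projective compactification whose boundary is empty or of codimension at least two. Projective schemes are examples.

Let $M$ be a connected Zariski open subscheme of a moduli scheme of stable sheaves on $X$, and suppose $M$ is complete in codimension one. Loops in $M$ sweep out a subspace $H_M\subseteq N^1H^3(X)$, of dimension $2g$ say. Let $\{X_t:t\in B\}$ be the Kuranishi family of $X$, with holomorphic volume forms $\Omega_t$.

**Theorem 1.1.** *Suppose $M$ is reduced. Then*
$$P=\{t\in B:\ [\Omega_t]\perp H_M\}$$
*is smooth of codimension $g$, and is exactly the locus where $H_M$ remains a sub-Hodge structure. The moduli space $M$ deforms locally trivially over $P$, and $H_M\subseteq N^1H^3(X_t)$ for all $t\in P$.*

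So the variational conjecture holds for $H_M$. If $g=0$, for example if $b_1(M)=0$, then every singularity of a reduced $M$ survives in every small deformation of $X$.

Theorem 1.1 is the case $N=0$ of the next result, which allows nilpotents.

**Theorem 1.2.** *Let $N=\dim H^0(M^{\rm an},\mathcal O)-1$. There is a closed analytic germ $B_M\subseteq B$ with*
$$\dim B_M\geqslant\dim B-g-N$$
*over which $M$ deforms locally trivially, and $H_M\subseteq N^1H^3(X_t)$ for all $t\in B_M$.*

The bound involves neither the obstruction groups $\operatorname{Ext}^2(E,E)$ nor the singularities of $M$, except through its global functions. Read backwards, it forces moduli spaces to be non-reduced.

**Corollary 1.3.** *Let $X$ be any smooth quintic 3-fold, and suppose $1\leqslant g\leqslant3$. Then $M$ is not reduced. If $M$ is projective, then $h^0(\mathcal O_M)\geqslant8-2g$.*

The closest earlier results known to us concern smooth families. Wilson [Wi] and Gross [Gr] studied the deformations of $X$ which preserve a ruled surface, and Example 2.11 recovers the codimension $g$ locus that appears there. Kachru et al. [KKLM] explained it by a superpotential built from the Abel–Jacobi map.

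The use of Abel–Jacobi integrals as potentials for moduli spaces is due to Donaldson–Thomas [DT] and Clemens [Cl]. Relative d-critical structures were introduced by Khan, Kinjo, Park and Safronov [KKPS], and ours are a multivalued variant of theirs. The role of the de Rham class of a relative shifted symplectic form was brought out by Bae, Kool and Park [BKP, Pa].

Our theorems are in the spirit of Bloch's semiregularity theorem [Bl], with a whole moduli space in place of a single cycle. Albano and Katz [AK] studied the infinitesimal generalized Hodge conjecture on the Fermat quintic, where the families of lines are non-reduced.

We fall short of the variational conjecture for arbitrary $H\subseteq N^1H^3(X)$. By Theorem 2.9, a Hodge structure which does not split the Yukawa coupling is never of the form $H_M$ with $M$ reduced. For non-reduced projective $M$ we reach the whole Hodge locus only in the case of equality in Theorem 2.9(b).

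**Conventions.** We work over $\mathbb C$. A Calabi–Yau 3-fold is smooth, connected and projective, with $K_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. Stable means Gieseker stable of positive rank. Taking ideal sheaves, this includes Hilbert schemes of curves. Sheaves on moduli spaces are taken in the complex analytic topology unless we say otherwise. An Artinian ring is a local Artinian $\mathbb C$-algebra $(R,\mathfrak m_R)$ with residue field $\mathbb C$, and $U_R$ means $U\times\operatorname{Spec}R$. Representatives of germs are shrunk when necessary.

## 2 The main results

This section contains the definitions, the statements and some examples. The results of §2.2, §2.3 and §2.4 are proved in §3, §4 and §5 respectively.

### 2.1 D-critical loci over Artinian rings

Let $\mathcal M$ be a complex analytic space over an Artinian ring $R$. Locally embed $\mathcal M$ in $U_R$, for $U$ a complex manifold, with ideal $I\subseteq\mathcal O_U\otimes R$. Set
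$$\mathcal S_{\mathcal M/R}=\operatorname{Ker}\Bigl(\mathrm d:\frac{\mathcal O_U\otimes R}{I^2}\longrightarrow\frac{T^*U\otimes R}{I\cdot(T^*U\otimes R)}\Bigr),\tag{2.1}$$
where $\mathrm d$ is $R$-linear.

A morphism $\theta:\mathcal M'\to\mathcal M$ over $R$ extends locally to a map $\Theta$ of the ambient spaces. If $\mathrm dW$ has coefficients in $I$, then by Taylor's theorem $W\circ\Theta$ modulo $I'^2$ does not depend on the extension. So, exactly as in [Jo, §3.1, §3.4], the sheaf (2.1) is independent of the embedding and has pullbacks $\theta^\star$. For $R=\mathbb C$ it is Joyce's sheaf $\mathcal S_M=\mathbb C_M\oplus\mathcal S^0_M$, where sections of $\mathcal S_M^0$ vanish on $M^{\rm red}$.

**Definition 2.1.** Let $(M,s)$ be a complex analytic d-critical locus. A *deformation of $(M,s)$ over $R$* consists of:

- a complex analytic space $\mathcal M$ over $R$ with closed fibre $M$;
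- an open cover $\{V_i\}$ of $M$, and sections $s_i\in\mathcal S_{\mathcal M/R}(V_i)$ reducing to $s$ modulo $\mathfrak m_R$;
- a Čech cocycle $(c_{ij})$ of locally constant functions with values in $\mathfrak m_R$, such that $s_i-s_j=c_{ij}$.

We require every point of $V_i$ to have a *chart* $(U,W)$. This means a local embedding of $\mathcal M$ in $U_R$ and a function $W\in\mathcal O_U\otimes R$, such that $I$ is generated by the partial derivatives of $W$ along $U$ and $s_i=W+I^2$.

We allow refinement of the cover, and adding constants in $\mathfrak m_R$ to the $s_i$, with the corresponding change of $(c_{ij})$. The *period* of the deformation is
$$[c_{ij}]\in H^1(M,\mathbb C)\otimes\mathfrak m_R.$$
The deformation is *locally trivial* if every point has a chart with $W=f+c$, where $f\in\mathcal O_U$ and $c\in\mathfrak m_R$.

Deformations can be base changed along homomorphisms of Artinian rings. We do not assume that $\mathcal M$ is flat over $R$. If the deformation is locally trivial, then $\mathcal M$ is locally isomorphic to $M_R$.

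### 2.2 The obstruction to local triviality

Sections of $\mathcal O_M/\mathbb C_M$ are additively multivalued holomorphic functions. Write
$$\partial:H^0(\mathcal O_M/\mathbb C_M)\longrightarrow H^1(M,\mathbb C)$$
for the connecting map, which takes such a function to its monodromy. A *small extension* is a surjection $R'\to R$ of Artinian rings whose kernel $K$ satisfies $\mathfrak m_{R'}K=0$.

**Proposition 2.2.** *Let $R'\to R$ be a small extension with kernel $K$. Suppose we are given a deformation of $(M,s)$ over $R'$ which is locally trivial over $R$. Then there is a canonical element*
$$\mathrm{ob}\in H^0(\mathcal O_M/\mathbb C_M)\otimes K$$
*with the following properties.*

**(a)** *It is natural under base change by morphisms of small extensions.*

**(b)** *It vanishes if and only if the deformation is locally trivial over $R'$.*

**(c)** *The period of the deformation over $R'$ is $\partial(\mathrm{ob})$.*

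**Theorem 2.3.** *Let $(M,s)$ be connected, with $N=h^0(\mathcal O_M)-1$ finite. Let $\Lambda=\mathbb C[[t_1,\ldots,t_h]]$, with maximal ideal $\mathfrak m$. Suppose we have compatible deformations of $(M,s)$ over $\Lambda/\mathfrak m^k$ for all $k$, whose periods have coefficients in a finite-dimensional subspace $L\subseteq H^1(M,\mathbb C)$. Put*
$$q=\dim\bigl(L\cap\operatorname{Ker}(H^1(M,\mathbb C)\to H^1(M,\mathcal O_M))\bigr).$$
*Then there is an ideal $\mathfrak a\subseteq\mathfrak m$, generated by $N+q$ elements, such that the deformation is locally trivial over $\Lambda/(\mathfrak a+\mathfrak m^k)$ for all $k$.*

**Example 2.4.** If $M$ is an isolated critical point with Milnor number $m$, then $N=m-1$ and $q=0$. The miniversal unfolding modulo constants has $m-1$ parameters, and is trivial in no tangent direction. So the number of generators in Theorem 2.3 cannot be lowered.

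**Example 2.5.** Let $W=xy^2+ty$. For $t=0$ the critical locus is the $x$-axis with an embedded point, and for $t\ne0$ it is empty. The first obstruction is the nilpotent function $y$. Thus a single embedded point can destroy a whole curve of critical points.

### 2.3 Moduli spaces of sheaves and their periods

Let $X$ be a Calabi–Yau 3-fold. Its Kuranishi space $(B,0)$ is smooth of dimension $h=h^{2,1}(X)$, by the Bogomolov–Tian–Todorov theorem. Since $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, line bundles on $X$ deform uniquely. So the Kuranishi family is projective, and has a relative moduli space $\mathcal M\to B$ of stable sheaves.

We identify $H^3(X_t,\mathbb Q)$ with $H^3(X,\mathbb Q)$ by parallel transport. We also choose volume forms $\Omega_t$ depending holomorphically on $t$.

Let $M$ be a connected Zariski open subscheme of the fibre $\mathcal M_0$, parametrizing sheaves of rank $r$. The universal sheaf $\mathcal E$ may be twisted, but $R\mathcal Hom(\mathcal E,\mathcal E)$ is a perfect complex on $M\times X$. Put
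$$\Delta=\tfrac1{2r}\operatorname{ch}_2\bigl(R\mathcal Hom(\mathcal E,\mathcal E)\bigr)\in H^4(M\times X,\mathbb Q).$$
Its Künneth component in $H^1(M)\otimes H^3(X)$ gives maps
$$\nu:H_1(M,\mathbb Q)\to H^3(X,\mathbb Q),\qquad\mu:H^3(X,\mathbb Q)\to H^1(M,\mathbb Q),$$
which are transposes of each other under the intersection form. Define $H_M=\operatorname{Im}\nu$, so that $\operatorname{Ker}\mu=H_M^\perp$. Write $L=\mu(H^3(X,\mathbb C))$.

**Proposition 2.6.**

**(a)** *$H_M$ is a sub-Hodge structure of type $(2,1)+(1,2)$, and lies in $N^1H^3(X)$. We write $\dim H_M=2g$.*

**(b)** *If $M$ is complete in codimension one, then the kernel of $L\to H^1(M,\mathcal O_M)$ has dimension at most $g$.*

**(c)** *If $M$ is also reduced, then $H^0(M^{\rm an},\mathcal O)=\mathbb C$.*

The Hodge structure $H_M$ defines an abelian subvariety of dimension $g$ in the intermediate Jacobian of $X$. It is generated by the Abel–Jacobi images of differences of points of $M$.

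Let $\Lambda$ be the completed local ring of $B$ at $0$. For an Artinian quotient $R$ of $\Lambda$, write $\mathcal M_R$ for the open subspace of $\mathcal M\times_B\operatorname{Spec}R$ supported on $M$. Write $[\Omega_R]\in H^3(X,\mathbb C)\otimes R$ for the Taylor expansion of $t\mapsto[\Omega_t]$.

**Proposition 2.7.** *There is a d-critical structure $s$ on $M$ such that each $\mathcal M_R$ is a deformation of $(M,s)$ over $R$, compatibly with base change. Its period is a fixed nonzero multiple of $\mu[\Omega_R]$.*

### 2.4 The deformation theorems, and some examples

For a closed analytic germ $B'\subseteq B$, we say $M$ *deforms locally trivially over $B'$* if, at each $x\in M$, the germ of $\mathcal M\times_BB'$ is isomorphic over $B'$ to $(M,x)\times B'$.

The *period locus* $P\subseteq B$ is the analytic subspace defined by $\mu[\Omega_t]=0$. The *Hodge locus* $B_H$ is the germ of the set of $t$ for which $H_M$ is a sub-Hodge structure of $H^3(X_t,\mathbb Q)$. Along $B_H$ the type of $H_M$ is constant, so $B_H\subseteq P$.

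The next theorem contains Theorems 1.1 and 1.2.

**Theorem 2.8.** *Suppose $M$ is complete in codimension one, and that $N=h^0(M^{\rm an},\mathcal O)-1$ is finite. Then there is a largest closed germ $B_M\subseteq B$ over which $M$ deforms locally trivially, and:*

**(a)** *$\dim B_M\geqslant h-g-N$.*

**(b)** *$H_M\subseteq N^1H^3(X_t)$ for all $t\in B_M$.*

**(c)** *If $N=0$, in particular if $M$ is reduced, then $P$ is smooth of codimension $g$, and $B_M^{\rm red}=B_H=P$.*

Now write $T=H^1(TX)$, and let $Y$ be the Yukawa coupling. This is the symmetric trilinear form $Y(u,v,w)=\int_X(u\cdot v\cdot\Omega)\wedge(w\cdot\Omega)$ on $T$. The isomorphism $T\cong H^{2,1}(X)$ gives a splitting $T=T_0\oplus T_1$, where
$$T_0=\{v:v\cdot\Omega\in H_M^\perp\otimes\mathbb C\},\qquad T_1=\{v:v\cdot\Omega\in H_M\otimes\mathbb C\},$$
and $\dim T_1=g$. Let $\rho$ be the rank of the map $T_0\to T_1^*\otimes T_0^*$ induced by $Y$. We say $H_M$ *splits the Yukawa coupling* if $\rho=0$.

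**Theorem 2.9.** *In the situation of Theorem 2.8:*

**(a)** *If $N=0$, then $\rho=0$.*

**(b)** *If $M$ is projective, then $N\geqslant\rho$. If equality holds, then $B_H$ is smooth and equals $B_M^{\rm red}$, so that $H_M\subseteq N^1H^3(X_t)$ along the whole Hodge locus.*

**Example 2.10.** Let $Z$ be an irreducible component of a moduli scheme of semistable sheaves on $X$. Suppose that, outside a subset of codimension two in $Z$, the points of $Z$ are stable and are smooth points of the moduli scheme. These points form an open subscheme $M$ to which Theorem 1.1 applies. No hypothesis is needed on the remaining points of $Z$, or on the other components which meet $Z$ there.

**Example 2.11.** Suppose $X$ contains a surface $D$ which is a $\mathbb P^1$-bundle over a smooth curve $C$ of genus $g$. The fibres have normal bundle $\mathcal O\oplus\mathcal O(-2)$, so they form a smooth connected component $M\cong C$ of the Hilbert scheme.

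Since $D$ has degree $-2$ on the fibres, $\mu\circ\nu$ is a nonzero multiple of Poincaré duality on $C$. Hence $\dim H_M=2g$. By Theorem 2.8(c), the family of fibres persists exactly over a smooth locus of codimension $g$. Compare [Wi, Gr].

## 3 Deformations of d-critical loci

### 3.1 Normal forms

For a chart $(U,W)$, write $f$ for $W$ modulo the maximal ideal, and $J\subseteq\mathcal O_U$ for the ideal generated by $f_k=\partial f/\partial x_k$. The next lemma is a form of Tougeron's lemma.

**Lemma 3.1.** *Suppose a deformation over $R$ is locally trivial, and let $(U,W)$ be any chart. Then near each point of $M$ in $U$ there is an $R$-automorphism $\Theta$ of $U_R$, equal to the identity modulo $\mathfrak m_R$, such that $W\circ\Theta=f+c$ for some $c\in\mathfrak m_R$.*

*Proof.* Local triviality gives an open set $V\subseteq M$ and an isomorphism $\theta:V_R\to\mathcal M|_V$, equal to the identity modulo $\mathfrak m_R$, with $\theta^\star s_i=s+c$.

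Lift the coordinate functions of $V_R\to\mathcal M\to U_R$ to $U_R$. This gives an automorphism of $U_R$, equal to the identity modulo $\mathfrak m_R$, which extends $\theta$. After applying it, $I=J\otimes R$ and
$$W=f+c+e,\qquad e\in J^2\otimes\mathfrak m_R.$$

Suppose $e=\sum_{k,l}a_{kl}f_kf_l$ with $a_{kl}\in\mathcal O_U\otimes\mathfrak m_R^j$. Put $v_k=-\sum_la_{kl}f_l$, so that $v_k\in J\otimes\mathfrak m_R^j$. The derivatives of $e$ also lie in $J\otimes\mathfrak m_R^j$. Taylor's theorem gives
$$f(x+v)\equiv f(x)-e(x),\qquad e(x+v)\equiv e(x)\pmod{J^2\otimes\mathfrak m_R^{2j}}.$$
So the substitution $x\mapsto x+v$ replaces $e$ by an element of $J^2\otimes\mathfrak m_R^{2j}$. After finitely many steps, $e=0$. ∎

### 3.2 Proof of Proposition 2.2

Write $\mathcal M'$ for the deformation over $R'$, and $\mathcal M$ for its restriction to $R$. Apply Lemma 3.1 over $R$ to a chart of $\mathcal M'$, and lift $\Theta$ to $R'$. This shows that every point of $V_i$ has an *adapted chart*, meaning one in which
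$$W=f+c+\varphi,\qquad c\in\mathfrak m_{R'},\quad\varphi\in\mathcal O_U\otimes K.\tag{3.1}$$
Let $V\subseteq M$ be its domain. Put
$$u_i=c+\varphi|_V,$$
a section of the sheaf $\mathcal U=\mathfrak m_{R'}+\mathcal O_M\otimes K\subseteq\mathcal O_M\otimes R'$. We claim that $u_i$ is independent of the adapted chart.

*Step 1: evaluating $s_i$.* Let $\theta:V_R\to\mathcal M$ be any morphism over $R$. Take any chart $(U,W)$ of $\mathcal M'$, and locally lift $\theta$ to an $R'$-morphism $\theta':V_{R'}\to U_{R'}$. Define
$$\operatorname{ev}_\theta(s_i)=W\circ\theta'\in\mathcal O_V\otimes R'.$$

We have $\theta'^*I\subseteq\mathcal O_V\otimes K$, and this ideal has square zero. So $W\circ\theta'$ depends only on $W$ modulo $I^2$. Two lifts $\theta'$ differ by terms in $\mathcal O_V\otimes K$, and the derivatives of $W$ lie in $I$. So $W\circ\theta'$ is also independent of the lift.

Two charts are related locally by a map of ambient spaces which matches the two functions $W$ modulo $I^2$. Hence $\operatorname{ev}_\theta(s_i)$ depends only on $\theta$ and $s_i$.

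An adapted chart gives an isomorphism $\theta:V_R\to\mathcal M|_V$. By (3.1),
$$\operatorname{ev}_\theta(s_i)=\bar f+u_i,\tag{3.2}$$
where $\bar f=f|_V$. The function $\bar f$ is the image of $s$ in $\mathcal O_M$. It is independent of the chart, and nilpotent.

*Step 2: changing $\theta$.* A second adapted chart gives an isomorphism $\theta\circ a$, where $a$ is an automorphism of $V_R$ equal to the identity modulo $\mathfrak m_R$. Reducing (3.2) modulo $K$ for both charts shows that $a^*\bar f-\bar f$ is a constant $b\in\mathfrak m_R$.

Write $a^*=\exp(v)$ with $v\in\operatorname{Der}(\mathcal O_V)\otimes\mathfrak m_R$. The operator $v/(e^v-1)$ is a polynomial in $v$, and fixes constants. Applying it to $(e^v-1)\bar f=b$ gives $v(\bar f)=b$.

Expand $v=\sum_lv_l\otimes r_l$ in a basis $(r_l)$ of $\mathfrak m_R$. Then each $v_l(\bar f)$ is constant. It is also nilpotent, because derivations preserve the nilradical in characteristic zero. So $v_l(\bar f)=0$.

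Choose lifts $r_l'\in\mathfrak m_{R'}$ of the $r_l$. Then $a'^*=\exp(\sum_lv_l\otimes r'_l)$ defines an automorphism $a'$ of $V_{R'}$ lifting $a$, and it fixes $\bar f$. It also fixes every section of $\mathcal U$, since $\mathfrak m_{R'}K=0$. Therefore
$$\operatorname{ev}_{\theta\circ a}(s_i)=a'^*\operatorname{ev}_\theta(s_i)=\bar f+u_i.$$
By (3.2), this proves the claim.

*Step 3: the obstruction.* We now have sections $u_i\in\mathcal U(V_i)$, and $u_i-u_j=c_{ij}$. Consider the exact sequence
$$0\longrightarrow\mathfrak m_{R'}\longrightarrow\mathcal U\longrightarrow(\mathcal O_M/\mathbb C_M)\otimes K\longrightarrow0.\tag{3.3}$$
The $u_i$ define a global section of the last term, which we call $\mathrm{ob}$.

Its image under the connecting map of (3.3) is $[c_{ij}]$. The sequence $0\to\mathbb C_M\to\mathcal O_M\to\mathcal O_M/\mathbb C_M\to0$, tensored with $K$, maps to (3.3). So this image is also $\partial(\mathrm{ob})$, which proves (c).

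Adapted charts remain adapted under base change by a morphism of small extensions, which proves (a).

If the deformation is locally trivial over $R'$, we may take $\varphi=0$ in (3.1), so $\mathrm{ob}=0$. Conversely, suppose $\mathrm{ob}=0$. Then locally $\varphi=c'+\sum_kb_kf_k$, with $c'\in K$ and $b_k\in\mathcal O_U\otimes K$. The substitution $x_k\mapsto x_k-b_k$ turns $W$ into $f+c+c'$. This proves (b). ∎

### 3.3 Proof of Theorem 2.3

Put $O=\partial^{-1}(L)\subseteq H^0(\mathcal O_M/\mathbb C_M)$. The long exact cohomology sequence shows that $\dim O=N+q$. By Proposition 2.2(c), the obstruction for any small extension of Artinian quotients of $\Lambda$ lies in $O\otimes K$.

We now follow the usual construction of a Kuranishi map. For $\kappa_k\in O\otimes\mathfrak m$, write $\mathfrak a_k$ for the ideal generated by its $N+q$ components, and put $R_k=\Lambda/(\mathfrak a_k+\mathfrak m^{k+1})$. We construct $\kappa_0,\kappa_1,\ldots$, with $\kappa_{k+1}\equiv\kappa_k$ modulo $\mathfrak m^{k+1}$, such that:

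(i) the deformation is locally trivial over $R_k$;

(ii) the obstruction for $\Lambda/(\mathfrak{ma}_k+\mathfrak m^{k+1})\to R_k$ is the class of $\kappa_k$.

Start with $\kappa_0=0$. Given $\kappa_k$, put $R'=\Lambda/(\mathfrak{ma}_k+\mathfrak m^{k+2})$. Then $R'\to R_k$ is a small extension.

By (ii) and naturality, its obstruction agrees with $\kappa_k$ modulo $\mathfrak{ma}_k+\mathfrak m^{k+1}$. So the obstruction is represented by some $\kappa_{k+1}\equiv\kappa_k$ modulo $\mathfrak m^{k+1}$. It follows that
$$\mathfrak{ma}_{k+1}+\mathfrak m^{k+2}=\mathfrak{ma}_k+\mathfrak m^{k+2},$$
and that $R_{k+1}$ is the quotient of $R'$ by the components of $\kappa_{k+1}$.

By naturality, the obstruction for $R_{k+1}\to R_k$ vanishes, which gives (i) for $k+1$. The obstruction for $R'\to R_{k+1}$ maps to that for $R'\to R_k$ under the inclusion of kernels. This gives (ii) for $k+1$.

Let $\mathfrak a$ be generated by the components of $\lim\kappa_k$. Then $\mathfrak a+\mathfrak m^{k+1}=\mathfrak a_k+\mathfrak m^{k+1}$ for all $k$, and the theorem follows. ∎

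## 4 Moduli spaces of sheaves

### 4.1 Proof of Proposition 2.6

We use Deligne's mixed Hodge theory [De]. The class $\Delta$ is a polynomial in Chern classes of algebraic vector bundles, so $\mu$ is a morphism of mixed Hodge structures of type $(-1,-1)$. Its image is therefore pure of weight one.

The Hodge types $(p,p')$ of $H^1(M)$ satisfy $0\leqslant p,p'\leqslant1$. So $\mu$ kills $H^{3,0}\oplus H^{0,3}$, and $H_M=(\operatorname{Ker}\mu)^\perp$ is a sub-Hodge structure of type $(2,1)+(1,2)$.

Let $\tilde M\to M^{\rm red}$ be a resolution of singularities. By cohomological descent, the kernel of $H^1(M)\to H^1(\tilde M)$ has weight zero. So $L$ injects into $H^1(\tilde M,\mathbb C)$. Dually, $H_M$ is the image of $H_1(\tilde M,\mathbb Q)$.

On $\tilde M\times X$ the class $\Delta$ is that of an algebraic cycle. This cycle extends to the product of $X$ with a smooth projective compactification of $\tilde M$. The first homology of the compactification comes from curves, by the Lefschetz hyperplane theorem. This proves (a).

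For (b), let $M'$ be the smooth locus of the normalization of $M^{\rm red}$. Each component of $M'$ has a normal projective compactification whose boundary is empty or of codimension at least two. So general complete intersection curves in the positive-dimensional components form a smooth projective curve $C\subseteq M'$, possibly disconnected.

We may take $M'$ to be a dense open subset of $\tilde M$. The maps
$$H^1(\tilde M)\to H^1(M')\to H^1(C)$$
are then injective, the second by the Lefschetz theorem for quasi-projective manifolds. So $L\to H^1(C,\mathbb C)$ is an injective morphism of Hodge structures of weight one.

A class in $L$ which vanishes in $H^1(M,\mathcal O_M)$ also vanishes in $H^1(C,\mathcal O_C)$. Hence it lies in $L^{1,0}$, which has dimension $g$. This proves (b).

For (c), a holomorphic function on $M'$ extends to the normal compactifications, and so is constant on each component. As $M$ is reduced and connected, every holomorphic function on $M$ is constant. ∎

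### 4.2 Proof of Proposition 2.7

Let $X_R\to\operatorname{Spec}R$ be the restriction of the Kuranishi family. We use the following results.

**(A)** [PTVV, Theorems 2.5 and 2.12, §3.2]. The derived stack of perfect complexes has a 2-shifted symplectic form, given by the weight two part of the Chern character. Over any Noetherian base ring of characteristic zero, integrating this form against the volume form of a family of Calabi–Yau 3-folds gives a $(-1)$-shifted symplectic form on the derived moduli stack. Its restriction to simple sheaves of positive rank with fixed determinant is nondegenerate.

**(B)** [Bh]. Let a scheme of finite type be embedded, with ideal $I$, in a smooth scheme over a Noetherian base of characteristic zero. Then its Hodge-completed derived de Rham complex maps to the $I$-adically completed de Rham complex $\hat\Omega^\bullet$ of the ambient scheme. The map is a quasi-isomorphism, and takes the Hodge filtration into the filtration $F^p\hat\Omega^j=I^{\max(p-j,0)}\hat\Omega^j$.

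**(C)** [Ha, Ch. IV]. The holomorphic de Rham complex of a complex manifold, completed along a closed analytic subspace, resolves the constant sheaf on that subspace.

*The sections $s_i$.* By (A) we have a $(-1)$-shifted symplectic form $\omega$ over $R$ on the derived moduli stack of sheaves in $\mathcal M_R$ with fixed determinant. This is a quasi-smooth derived Deligne–Mumford stack over $R$, of virtual dimension zero. Its truncation is a $\mathbb Z/r$-gerbe over $\mathcal M_R$, and has the same filtered de Rham cohomology as $\mathcal M_R$.

As $\mathcal M_R$ is quasi-projective, we can embed it as a closed subscheme of $U_R$ for a smooth variety $U$. Restrict $\omega$ to the truncation, apply (B), and pass to the analytic topology. This gives a class
$$[\omega]\in\mathbb H^1(M,F^2\hat\Omega^\bullet),$$
where forms are relative to $R$.

Since $\mathfrak m_R$ is nilpotent, completing along $\mathcal M_R$ is the same as completing along $M$. So $\hat\Omega^\bullet$ resolves the constant sheaf $R$, by (C). The quotient $\hat\Omega^\bullet/F^2$ is the two-term complex in (2.1), with kernel $\mathcal S_{\mathcal M_R/R}$. Therefore
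$$\tau_{\leqslant1}F^2\hat\Omega^\bullet\simeq\bigl[R\longrightarrow\mathcal S_{\mathcal M_R/R}\bigr],$$
with terms in degrees $0$ and $1$.

So $[\omega]$ is represented by sections $s_i$ of $\mathcal S_{\mathcal M_R/R}$ and an $R$-valued cocycle $(c_{ij})$ with $s_i-s_j=c_{ij}$. Using $\mathcal S_M=\mathbb C_M\oplus\mathcal S_M^0$, we subtract locally constant functions from the $s_i$ so that their reductions lie in $\mathcal S_M^0$. These reductions then glue to a section $s\in H^0(\mathcal S^0_M)$, and $c_{ij}\in\mathfrak m_R$. Every step commutes with base change.

*The period.* Up to sign, $[c_{ij}]$ is the image of $[\omega]$ in
$$\mathbb H^1(M,\hat\Omega^\bullet)=H^1(M,\mathbb C)\otimes R.$$
By the construction in (A), this image is obtained, up to a universal nonzero constant, by applying the functional
$$H^3_{\rm dR}(X_R/R)\longrightarrow H^3(\mathcal O_{X_R})\xrightarrow{\ \Omega_R\ }R$$
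to the Künneth component of $\operatorname{ch}_2(\mathcal E)$ in $H^1\otimes H^3$.

Under the Gauss–Manin isomorphism $H^3_{\rm dR}(X_R/R)\cong H^3(X,\mathbb C)\otimes R$, this functional is intersection with $[\Omega_R]$. The class $\operatorname{ch}_2(\mathcal E)$ is constant under the same identification, as it is topological.

Finally, $\Delta=\operatorname{ch}_2(\mathcal E)-c_1(\mathcal E)^2/2r$, and $c_1(\mathcal E)$ is pulled back from $X$ because the determinant is fixed. So $\Delta$ and $\operatorname{ch}_2(\mathcal E)$ have the same component in $H^1\otimes H^3$. Hence the period is a fixed nonzero multiple of $\mu[\Omega_R]$.

*Charts.* We use the local computation of [BBJ, §5], over $R$. Let $x\in M$ and $n=\dim T_xM$. The completion of the derived moduli stack at $x$ is given by a Koszul algebra
$$A=R[[x_1,\ldots,x_n]][\xi_1,\ldots,\xi_n],\qquad\deg\xi_k=-1,\quad\delta\xi_k=\sigma_k.$$
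The $\sigma_k$ generate the completed ideal $\hat I$ of $\mathcal M_R$ in an ambient space of dimension $n$. They and their first derivatives lie in the maximal ideal $\mathfrak n$ of $R[[x_1,\ldots,x_n]]$.

The completed de Rham complex of $A$ over $R$ resolves $R$. So $\omega$ is equivalent to $\mathrm d\phi$, where $\phi$ is a 1-form of degree $-1$ satisfying $\mathrm d\Phi+\delta\phi=0$ for some $\Phi\in A^0$. Write
$$\phi=\sum_{k,l}a_{kl}\xi_k\,\mathrm dx_l+\sum_kb_k\,\mathrm d\xi_k.$$
Changing $(\Phi,\phi)$ by the total differential of $\sum_kb_k\xi_k$, we may assume that all $b_k=0$. Then
$$\partial\Phi/\partial x_l=-\sum_ka_{kl}\sigma_k,$$
and $\Phi+\hat I^2$ is the completion of $s_i$, up to sign and a constant. We absorb these into $\Phi$.

The differential of the cotangent complex vanishes at $x$. So nondegeneracy of $\omega$ says that $(a_{kl})$ is invertible modulo $\mathfrak n$. Hence the derivatives of $\Phi$ generate $\hat I$.

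Let $W$ be any holomorphic representative of $s_i$ in this embedding. Then $W-\Phi\in\hat I^2$, so the derivatives of $W-\Phi$ lie in $\mathfrak n\hat I$. By Nakayama's lemma, the derivatives of $W$ generate $\hat I$. By faithful flatness of completion, they generate $I$ near $x$. So $W$ gives a chart. The case $R=\mathbb C$ shows that $(M,s)$ is a d-critical locus. ∎

## 5 Proofs of the deformation theorems

### 5.1 Proof of Theorem 2.8

We use the theorem of Hauser and Müller [HM], and see also Flenner and Kosarew [FK]. It says that for any morphism of complex analytic germs, there is a largest closed subgerm of the base over which the morphism is isomorphic to a product.

Apply this to $(\mathcal M,x)\to(B,0)$ for each $x\in M$, to get a germ $B_x\subseteq B$. Since $\mathcal O_{B,0}$ is Noetherian, $B_M=\bigcap_{x\in M}B_x$ is a closed analytic germ. It is the largest germ over which $M$ deforms locally trivially.

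**(a)** By Propositions 2.6(b) and 2.7, Theorem 2.3 applies with $q\leqslant g$. It gives an ideal $\mathfrak a\subseteq\Lambda$ with at most $g+N$ generators. For all $k$ and all $x\in M$, the subspace $\operatorname{Spec}\Lambda/(\mathfrak a+\mathfrak m^k)$ lies in $B_x$.

So the ideal of $B_M$ in $\Lambda$ is contained in $\bigcap_k(\mathfrak a+\mathfrak m^k)=\mathfrak a$. By Krull's height theorem,
$$\dim B_M\geqslant\dim\Lambda/\mathfrak a\geqslant h-g-N.$$

**(b)** Let $\gamma$ be a loop in $M$. Divide it into finitely many arcs, each lying in an open set over which $\mathcal M\times_BB_M$ is a product. For $t\in B_M$ near $0$, use these product structures to move the arcs into $\mathcal M_t$.

At each division point we obtain two endpoints in $\mathcal M_t$. For small $t$ they lie in a product neighbourhood with contractible fibre, since $M$ is locally contractible. Joining them there gives a loop $\gamma_t$ in $\mathcal M_t$ which is homotopic to $\gamma$ in $\mathcal M$.

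The class $\Delta$ is defined on the whole family. So the class in $H^3(X_t,\mathbb Q)$ swept out by $\gamma_t$ is the parallel transport of $\nu(\gamma)$. By Proposition 2.6(a) applied to $X_t$, this class lies in $N^1H^3(X_t)$. Finitely many classes $\nu(\gamma)$ span $H_M$, so (b) follows.

In particular $[\Omega_t]\perp H_M$ for $t\in B_M$, that is, $B_M^{\rm red}\subseteq P$.

**(c)** The derivative of $t\mapsto\mu[\Omega_t]$ at a point $t\in P$ has image $\mu(F^2H^3(X_t))$. This follows from Griffiths transversality and the isomorphism $T_tB\cong H^{2,1}(X_t)$. At $t=0$ the image has dimension $g$, so $\dim T_0P=h-g$.

If $N=0$, then $\dim P\geqslant\dim B_M\geqslant h-g$. Hence $P$ is smooth of dimension $h-g$, and $B_M^{\rm red}=P$.

As $P$ is smooth as an analytic subspace, $\mu$ has rank $g$ on $F^2H^3(X_t)$ for every $t\in P$. The subspace $F^2H^3(X_t)$ is Lagrangian for the intersection form. So it meets $H_M\otimes\mathbb C$ in a subspace of dimension $2g-g=g$.

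This intersection lies in $H^{2,1}(X_t)$, because $H_M$ is orthogonal to $\Omega_t$ and $\bar\Omega_t$. Together with its conjugate it spans $H_M\otimes\mathbb C$. So $H_M$ is a sub-Hodge structure of $H^3(X_t,\mathbb Q)$, and $B_H=P$.

Finally, if $M$ is reduced then $N=0$, by Proposition 2.6(c). ∎

### 5.2 Proof of Theorem 2.9

The Hodge locus is the set of $t$ for which the projection onto $H_M$ along $H_M^\perp$ preserves the Hodge filtration. This is an analytic condition on $t$. Differentiating it shows that any $v$ in the Zariski tangent space $T_0B_H$ acts on $\bigoplus_pH^{p,3-p}(X)$ preserving both $H_M\otimes\mathbb C$ and $H_M^\perp\otimes\mathbb C$.

Since $\Omega\in H_M^\perp\otimes\mathbb C$, this gives $v\in T_0$. For $u\in T_1$ and $w\in T_0$, the class $v\cdot u\cdot\Omega$ lies in $H_M\otimes\mathbb C$, so it is orthogonal to $w\cdot\Omega$. Thus $Y(v,u,w)=0$, and
$$\dim T_0B_H\leqslant h-g-\rho.\tag{5.1}$$

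If $N=0$, then $\dim B_H=h-g$ by Theorem 2.8(c). So $\rho=0$, which proves (a).

Now suppose $M$ is projective. Then $M$ is a connected component of the moduli scheme of semistable sheaves, so it has a neighbourhood in $\mathcal M$ which is proper over $B$. Write $M_t$ for the fibres of this neighbourhood.

Over $B_M$ this family is proper and locally a product. So the groups $H^1(M_t,\mathbb Q)$ form a local system on $B_M$, and the maps $\mu_t$ form a morphism of local systems. Hence $\operatorname{Ker}\mu_t=H_M^\perp$ for $t\in B_M$. This is a sub-Hodge structure of $H^3(X_t,\mathbb Q)$, by Proposition 2.6(a). So $B_M^{\rm red}\subseteq B_H$.

Combining Theorem 2.8(a) with (5.1) gives
$$h-g-N\leqslant\dim B_M\leqslant\dim B_H\leqslant\dim T_0B_H\leqslant h-g-\rho.$$
Thus $N\geqslant\rho$. If $N=\rho$, all these inequalities are equalities, so $B_H$ is smooth and equals $B_M^{\rm red}$. The last assertion of (b) then follows from Theorem 2.8(b). ∎

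### 5.3 Proof of Corollary 1.3

Let $G$ be the Jacobian ring of the quintic. It is a graded Artinian Gorenstein ring with socle in degree $15$. By Griffiths' description of the cohomology of a hypersurface, $T\cong G_5$, and $Y$ is a nonzero multiple of the product $G_5\times G_5\times G_5\to G_{15}$.

Choose $0\ne a\in T_1$, and put $Q=G/(0:a)$. This is Gorenstein with socle in degree $10$. Write $q_d=\dim Q_d$. Then $q_d=q_{10-d}$, and $q_5$ is the rank of the bilinear form $Y(a,\cdot,\cdot)$ on $T$.

The ideal of $Q$ contains quartics with no common zero. If $q_1\leqslant3$, then $Q$ is a quotient of a complete intersection of quartics in at most three variables. It then vanishes in degrees above $9$, which is false. So $q_9=q_1\geqslant4$.

Macaulay's theorem gives $q_{d+1}\leqslant q_d^{\langle d\rangle}$. If equality holds and $q_d>0$, then Gotzmann's persistence theorem implies that the degree $d$ part of the ideal has a common zero [BH, Theorems 4.2.10 and 4.3.3]. So the inequality is strict for $4\leqslant d\leqslant10$.

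We have $m^{\langle d\rangle}=m$ for $m\leqslant d$, and $6^{\langle5\rangle}=7$. Therefore $q_5\leqslant6$ would imply successively
$$q_6\leqslant6,\qquad q_7\leqslant5,\qquad q_8\leqslant4,\qquad q_9\leqslant3,$$
a contradiction. Hence $q_5\geqslant7$.

Restricting a bilinear form to a subspace of codimension $g$ lowers its rank by at most $2g$. So $Y(a,\cdot,\cdot)$ has rank at least $7-2g$ on $T_0$, and $\rho\geqslant7-2g$. For $g\leqslant3$ this is positive, so $M$ is not reduced, by Proposition 2.6(c) and Theorem 2.9(a). If $M$ is projective, Theorem 2.9(b) gives $h^0(\mathcal O_M)=N+1\geqslant8-2g$. ∎
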